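# Proof of a statistically induced Mott transition for anyons in 1D lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

**In one-dimensional optical lattices, the exchange angle θ of anyons is a tunable parameter. Numerics and formal perturbation theory indicate that changing θ alone can turn a quantum liquid into a Mott insulator. Here we prove that such a transition occurs in the anyon-Hubbard model and determine its critical behaviour. The proof holds at sufficiently strong but finite repulsion, for every Mott lobe, and with no cutoff on the site occupation. Both edges of each lobe are given by convergent series and move strictly outwards as θ grows from 0 to π. Every chemical potential that they sweep has exactly one critical angle. Above this angle a gap opens linearly. Below it the gap vanishes and the density leaves its integer value as a square root, with an amplitude that we compute. A version of the transition occurs at fixed particle number in a step potential.**

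## Introduction

Exchange statistics is normally a fixed property of a particle. In one dimension (1D) it can be engineered. Keilmann, Lanzmich, McCulloch and Roncaglia [1] showed that lattice anyons are equivalent to bosons with an occupation-dependent hopping phase, and such particles have since been realized with cold atoms [2,3]. From density-matrix renormalization group and mean-field calculations, Ref. [1] predicted that the Mott lobes grow with the statistical angle, so that statistics alone can drive a quantum phase transition.

Later numerical work refined this picture and found further phases [4–6]. Whether transitions can become first order at large angles was posed as an open problem in Ref. [5]. The most detailed analytical treatment of the lobes is by Lange, Ejima and Fehske [7], who expanded the one-particle and one-hole energies at unit filling to sixth order in the hopping. They noted that their series might be only asymptotic. Such calculations also assume that a single added particle or hole determines the phase boundary, which fails if the dopants bind or the density jumps.

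Rigorous results have not reached the required accuracy, even for bosons. General stability theorems [8,9] give a gap deep inside a lobe. Fernández, Fröhlich and Ueltschi [10] located the edge of the first Bose-Hubbard lobe to first order in the hopping, allowing at most two particles per site. The statistical angle moves the edge only at second order.

In this Article we identify the edges exactly at strong coupling and control the many-body problem on both sides of them. To our knowledge, this gives the first proof of the statistically induced Mott transition. It also establishes for this model the free-fermion criticality expected at commensurate-incommensurate transitions [11–13].

We use the anyons of Ref. [1], which obey

$$a_ja_k^\dagger-e^{-i\theta\,\mathrm{sgn}(j-k)}a_k^\dagger a_j=\delta_{jk},\qquad a_ja_k=e^{i\theta\,\mathrm{sgn}(j-k)}a_ka_j ,$$

with $\mathrm{sgn}(0)=0$. The occupations $n_j=a_j^\dagger a_j$ are unbounded.

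## Results

### Mapping between anyons and dilute fermions

The anyon-Hubbard Hamiltonian on a ring of $L$ sites is

$$H=-J\sum_{j=1}^L(a_j^\dagger a_{j+1}+\text{h.c.})+\frac U2\sum_{j=1}^L n_j(n_j-1),\qquad J,U>0. \tag{1}$$

Fix an integer filling $\nu\ge1$ and put

$$\tau=(\nu+1)J,\qquad t=2\tau/U .$$

**All theorems below hold for $0<t\le t_0$, where $t_0>0$ is an absolute constant.** The positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on $\nu$, $\theta$, $t$ or $L$.

Let $E(N)$ be the lowest energy of $N$ particles, and let $g(\mu,\theta)$ be the ground-state energy per site of $H-\mu N$ as $L\to\infty$. The density $\rho$ denotes any limit point of $N/L$ in these ground states. The gap is the difference between the two lowest eigenvalues of $H-\mu N$, counted with multiplicity.

Our argument has two steps. First, a convergent unitary transformation decouples the Mott state, the one-particle band and the one-hole band from all other states. Second, we bound the transformed Hamiltonian above and below by Hamiltonians of free fermions and immobile defects. These bounds, equation (18), hold for every particle number and survive the closing of the gap. All proofs are given in Methods.

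### Phase diagram

**Theorem 1.** *(i) The limits $\mu_\pm(\theta)=\pm\lim_{L\to\infty}[E(\nu L\pm1)-E(\nu L)]$ exist. They are smooth even functions of $\theta$, and their power series in $J/U$ converge. Moreover,*

$$\begin{aligned}
\mu_+&=\nu U-2(\nu+1)J+\frac{J^2}{U}\Big[\nu^2+4\nu(\nu+1)\sin^2\frac\theta2\Big]+O(Ut^3),\\
\mu_-&=(\nu-1)U+2\nu J-\frac{J^2}{U}\Big[(\nu+1)^2+4\nu(\nu+1)\sin^2\frac\theta2\Big]+O(Ut^3),
\end{aligned}\tag{2}$$

$$\frac{\partial\mu_\pm}{\partial\theta}=\pm\,2\nu(\nu+1)\frac{J^2}{U}\,\sin\theta\;[1+O(t)]. \tag{3}$$

*(ii) For $\mu_-<\mu<\mu_+$ and large $L$, the ground state of $H-\mu N$ is unique and has $N=\nu L$. Its gap converges to $\min(\mu_+-\mu,\ \mu-\mu_-)$.*

The error in equation (3) is relative, so the lobe grows strictly over the whole range from bosons to pseudofermions.

### Critical behaviour

The next theorem shows that $\mu_\pm$ are the true phase boundaries. Put $\lambda=\mu-\mu_+$ at the upper edge and $\lambda=\mu_--\mu$ at the lower edge. Let $g_0=e_0(\theta)-\mu\nu$, where $e_0$ is the energy per site of the Mott state. At momentum $q$ from their minima, the particle and hole bands rise as $J_\pm q^2$, with

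$$J_+=(\nu+1)J\,[1+O(t)],\qquad J_-=\nu J\,[1+O(t)].$$

**Theorem 2.** *(i) For $0\le\lambda\le c\tau$,*

$$g=g_0-\frac{2\lambda^{3/2}}{3\pi\sqrt{J_\pm}}+O\Big(\frac{\lambda^2}{\tau}\Big),\qquad
\rho=\nu\pm\frac1\pi\sqrt{\frac{\lambda}{J_\pm}}\,\Big[1+O\big((\lambda/\tau)^{1/4}\big)\Big]. \tag{4}$$

*If moreover $\lambda>0$ and $L$ is large, the gap is at most $4\pi^2JN/L^2$.*

*(ii) Fix $J$, $U$, $\nu$ and a real number $x=\lambda/T$, where $T$ is the temperature. As $T\to0$ after $L\to\infty$, the free energy per site is*

$$F=g_0-\frac{T^{3/2}}{2\pi\sqrt{J_\pm}}\int_{-\infty}^{\infty}\ln\big(1+e^{x-y^2}\big)\,dy+o(T^{3/2}). \tag{5}$$

*(iii) Thread a flux through a ring with $N_d$ dopants, $1\le N_d\le L$. Let $\varphi\in[-\pi,\pi]$ be the flux modulo $2\pi$, measured from a suitable origin. Then*

$$E(\nu L\pm N_d)-E(\nu L)=\pm N_d\,\mu_\pm+\frac{J_\pm N_d}{L^2}\Big[\frac{\pi^2}{3}(N_d^2-1)+\varphi^2\Big]+O\Big(\frac{\tau N_d^4}{L^3}\Big). \tag{6}$$

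The transition is therefore continuous at every angle, and neither bound clusters nor a density jump pre-empt it. Equation (5) is the scaling function of free fermions, with dynamical exponent $z=2$. Equation (6) shows that, for $N_d^3\ll L$, the dopants have the full phase stiffness of a Tonks-Girardeau superfluid.

### Statistically induced transition

Integrating equation (3) and inserting the result into Theorems 1(ii) and 2(i) gives our main result.

**Theorem 3.** *Fix $J$, $U$ and any $\mu$ in the interval $(\mu_+(0),\mu_+(\pi))$, whose width is $4\nu(\nu+1)(J^2/U)[1+O(t)]$. Exactly one $\theta_c\in(0,\pi)$ solves $\mu_+(\theta_c)=\mu$, and*

$$\sin^2\frac{\theta_c}{2}=\frac{U\,|\mu-\mu_+(0)|}{4\nu(\nu+1)J^2}\,[1+O(t)].$$

*For $\theta_c<\theta\le\pi$ the system is a Mott insulator of density $\nu$, with limiting gap*

$$2\nu(\nu+1)\frac{J^2}{U}(\cos\theta_c-\cos\theta)\,[1+O(t)].$$

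*For $0\le\theta<\theta_c$ the gap vanishes as $L\to\infty$, and*

$$|\rho-\nu|=\frac1\pi\sqrt{\frac{2\nu J}{U}(\cos\theta-\cos\theta_c)}\;[1+O(t^{1/4})]. \tag{7}$$

*The same holds for $\mu\in(\mu_-(\pi),\mu_-(0))$, with $\mu_-$ in place of $\mu_+$ and $2(\nu+1)$ in place of $2\nu$ under the root.*

No external reservoir is needed. Let $\epsilon(\theta)=\mu_+-\mu_-$, which increases strictly on $[0,\pi]$.

**Theorem 4.** *Fix $N=\nu L$, and raise the potential on one half of the system by $\Delta\in(\epsilon(0),\epsilon(\pi))$. Let $\nu\pm\delta$ be any limiting mean densities of the lower and upper halves, and define $\theta_c\in(0,\pi)$ by $\epsilon(\theta_c)=\Delta$. Then $\delta=0$ for $\theta_c\le\theta\le\pi$, whereas for $0\le\theta<\theta_c$*

$$\delta=\frac1\pi\sqrt{\frac{\Delta-\epsilon(\theta)}{J_++J_-}}\;[1+O(t^{1/4})]. \tag{8}$$

## Discussion

Theorem 4 suggests a protocol for a box trap with a potential step. For bosons, one half carries extra particles and the other carries holes. As $\theta$ increases with all other parameters fixed, the ground-state imbalance vanishes like $\sqrt{\theta_c-\theta}$ and then stays at zero. Counting the atoms in the two halves detects the transition.

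The mechanism is an interference. An extra particle can advance two sites by hopping twice. Alternatively, the particle in front of it moves first and it fills the vacancy. The two processes differ by one exchange phase. Their interference raises the bottom of the particle band by $2\nu(\nu+1)(1-\cos\theta)J^2/U$, and the same happens for holes.

Our theorems show that the series of Ref. [7] converge at small $J/U$ and describe the actual phase boundary. They also exclude first-order transitions at the lobe edges in this regime. At $\theta=0$, equation (2) confirms the second-order expansion of Freericks and Monien [14]. Quantum fluctuations thus enlarge the Mott lobes in 1D, which answers the one-dimensional case of a question left open in Ref. [10].

The results have two limitations. First, the constant $t_0$ is small and we have not optimized it. We therefore make no claim about the tips of the lobes, including the point $J/U=0.5$ studied in Ref. [1]. Second, at non-zero doping density we do not prove algebraic phase correlations. Very narrow plateaus at rational densities, with asymptotically degenerate ground states, are not excluded.

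In summary, exchange statistics alone drives a sharp and continuous quantum phase transition at both edges of every Mott lobe. Its location, exponents and amplitudes follow from a convergent expansion.

## Methods

### Bosonic representation

We set $U=2$, so that $\tau=t$. Define $m_j=n_j-\nu$, $M=\sum_jm_j$ and $K=\sum_jm_j^2$. A subscript $X$ restricts such a sum to the sites in $X$.

The transformation $a_j=b_j\exp(i\theta\sum_{i<j}n_i)$ of Ref. [1] turns $a_j^\dagger a_{j+1}$ into $b_j^\dagger b_{j+1}e^{i\theta n_j}$, where the $b_j$ are bosons. The closing bond acquires an extra factor $e^{-i\theta(N-1)}$. At fixed $N$, a gauge transformation spreads this phase and any external flux evenly over the ring. Hence

$$H=\nu(\nu-1)L+(2\nu-1)M+K+tW,\qquad
W=-\frac1{\nu+1}\sum_j\big(e^{i\beta}b_j^\dagger b_{j+1}e^{i\theta m_j}+\text{h.c.}\big). \tag{9}$$

The real phase $\beta$ may depend on $N$. Our estimates hold sector by sector and uniformly in $\beta$, so we treat it as a free parameter. Each sector is finite-dimensional, and operator norms are suprema over sectors.

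By the Cauchy-Schwarz inequality, each bracket in $W$ lies between $\pm(n_j+n_{j+1})$. Ground states have $\langle K\rangle\le CL$ for the chemical potentials considered, so removing a bond changes their energy by $O(\sqrt L)$. For open chains the ground-state energies are subadditive, because hopping between blocks of sharp particle number has zero expectation. The standard argument [15] then gives the existence of $g$ and of the convex energy density $e(\rho)$, which are Legendre transforms of each other.

### Dressing transformation

We use iterated local conjugations, in the spirit of Refs. [9,16,17], and the weighted norm of Ref. [9]. For bounded perturbations, one-particle bands were constructed differently in Ref. [18]. Here we need them to be decoupled in every local term.

An *arc* is a connected set of at least two sites. It is *proper* if it is not the whole ring. An *interaction* $A=\sum_XA_X$ is a translation-covariant family of number-conserving operators supported on arcs. With $\Lambda=1+K$, define

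$$\|A_X\|_\Lambda=\|\Lambda^{-1/2}A_X\Lambda^{-1/2}\|,\qquad
w_\ell(A)=\frac1L\sum_{|X|=\ell}\|A_X\|_\Lambda,\qquad
|A|_\kappa=\sum_\ell e^{\kappa\ell}w_\ell(A).$$

Replacing $\Lambda$ by $\Lambda_X=1+K_X$ does not change $\|A_X\|_\Lambda$. Each bond of $W$ has norm at most 2, so $|W|_4\le2e^8$.

For generators we use $\|S_X\|_*=\max_\pm\|\Lambda^{\pm1/2}S_X\Lambda^{\mp1/2}\|$, and define $w^*_\ell$ and $|S|^*_\kappa$ accordingly. Then $\|[S_Y,A_X]\|_\Lambda\le2\|S_Y\|_*\|A_X\|_\Lambda$.

Let $P_X$ project onto $K_X\le1$, that is, onto the local vacuum and the states with one particle or one hole in $X$. Let $Q_X=1-P_X$. Put $A^d_X=P_XA_XP_X+Q_XA_XQ_X$ and $A^o=A-A^d$. Neither operation increases the norm. We call $A$ *block diagonal* if $A=A^d$.

**Lemma 1.** *There is an absolute $t_1>0$ such that, for complex $|t|\le t_1$, the operator $K+tW$ is similar to $K+D$. The interaction $D$ is block diagonal and holomorphic in $t$, and*

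$$|D-tW^d|_2\le C|t|^2. \tag{10}$$

*For real $t$, each $D_X$ is Hermitian, and the similarity is a unitary that commutes with $N$ and with translations. For proper arcs, $D_X$ does not depend on $L$. The coefficient of $t^p$ in $D_X$ is a finite sum of products of $p$ hopping terms and real, $\theta$-independent diagonal operators. It vanishes if $|X|>p+1$.*

*Proof. Step 1: the generator.* Let $B_X=K_X-|M_X|$, so that $B_XP_X=0$. On the part of the range of $Q_X$ where $|M_X|\le1$, we have $B_X\ge2$ and $\Lambda_X\le2B_X$. Since $A_X$ conserves $M_X$, we may define

$$S_X=B_X^{-1}Q_XA_XP_X-P_XA_XQ_XB_X^{-1}.$$

This operator satisfies $[S_X,K]=-A_X^o$, and it is anti-Hermitian if $A_X$ is Hermitian.

Either of its two terms, say $S'$, obeys $\|\Lambda_X^{1/2}S'\Lambda_X^{1/2}\|\le4\|A_X\|_\Lambda$. The operator $K'=K-K_X$ commutes with $S'$, and $1+K'\le\Lambda\le(1+K')\Lambda_X$. Therefore $\|S'\|_*\le4\|A_X\|_\Lambda$, and

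$$|S|^*_\kappa\le8|A|_\kappa. \tag{11}$$

*Step 2: commutators.* For intersecting arcs, assign $[S_Y,A_X]$ to $X\cup Y$. Counting relative positions, arcs of lengths $\ell$ and $\ell'$ contribute at most $2(\ell+\ell')e^{(\kappa-\sigma)(\ell+\ell')}w^*_{\ell'}(S)w_\ell(A)$ to $|[S,A]|_{\kappa-\sigma}$. This also holds when an arc is the whole ring. Hence, for $0<\sigma\le\kappa$,

$$|[S,A]|_{\kappa-\sigma}\le\frac{2}{e\sigma}|S|^*_\kappa|A|_\kappa .$$

Applying this $p$ times with loss $\sigma/p$, and using $(p/e)^p\le p!$, gives

$$\frac1{p!}|\mathrm{ad}_S^pA|_{\kappa-\sigma}\le\big(2|S|^*_\kappa/\sigma\big)^p|A|_\kappa. \tag{12}$$

For block-diagonal $A$ there is a better bound, with no loss of decay in $S$:

$$|[S,A]|_{\kappa-\sigma}\le\frac5\sigma\,|S|^*_{\kappa-\sigma}\,|A|_\kappa. \tag{13}$$

To prove it, let $\hat A_X$ be $A_X$ minus its vacuum expectation. This operator annihilates the local vacuum from both sides, and $\Lambda_X\le2K_X$ on the orthogonal complement. Thus

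$$|\langle\phi,\hat A_X\psi\rangle|\le4\|A_X\|_\Lambda\|K_X^{1/2}\phi\|\,\|K_X^{1/2}\psi\|.$$

Fix $Y$. The Cauchy-Schwarz inequality gives $\|\sum_{X\subset Y}\hat A_X\|_\Lambda\le4\sum_\ell\ell\,w_\ell(A)$, and the commutators of these terms with $S_Y$ are all assigned to $Y$. Any other arc that meets $Y$ contains an end site of $Y$. Those of length $\ell$ have total norm at most $2\ell w_\ell(A)$. Altogether,

$$|[S,A]|_{\kappa-\sigma}\le12\,|S|^*_{\kappa-\sigma}\sum_\ell\ell\,e^{(\kappa-\sigma)\ell}w_\ell(A),$$

which implies (13) because $12/e<5$.

*Step 3: iteration.* Start from $D_0=0$ and $R_0=tW$. Given $K+D_i+R_i$, let $S_i$ be the generator built from $R_i$. Conjugation by $e^{S_i}$ yields $K+D_{i+1}+R_{i+1}$, where $D_{i+1}=D_i+R_i^d$ and

$$R_{i+1}=\sum_{p\ge1}\mathrm{ad}_{S_i}^p\Big(\frac{R_i}{p!}-\frac{R_i^o}{(p+1)!}\Big)+\sum_{p\ge0}\frac{\mathrm{ad}_{S_i}^p[S_i,D_i]}{(p+1)!}.$$

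Put $\kappa_i=2+2^{1-i}$ and $r_i=|R_i|_{\kappa_i}$, and choose $t_1$ so that $r_0\le10^{-3}$. Suppose that $r_j\le4^{-j}r_0$ for all $j\le i$.

Apply (12) with $\sigma=2^{-i}$. By (11), its geometric ratio is at most $16r_0<1/2$. The first sum therefore contributes at most $64r_0r_i$ to $r_{i+1}$. Applying (13) to each term of $D_i=\sum_{j<i}R_j^d$ gives

$$|[S_i,D_i]|_{\kappa_i}\le40\,r_i\sum_{j<i}2^jr_j\le80\,r_0r_i .$$

The second sum thus contributes at most $160r_0r_i$. Hence $r_{i+1}\le224\,r_0r_i\le r_i/4$, which closes the induction.

The product of the $e^{S_i}$ converges in every sector, and $D=\sum_iR_i^d$ satisfies (10). Convergence is uniform in $t$, which gives holomorphy. Since $R_i$ starts at order $t^{i+1}$, finitely many steps contribute to each order. A term on $X$ is built only from connected sets of bonds that cover $X$ and lie inside it. The remaining statements follow. ∎

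### Particle and hole bands

Let $\hat D_X=D_X-\langle D_X\rangle_0$, where $\langle\cdot\rangle_0$ is the vacuum expectation, and set $e_0=\nu(\nu-1)+\sum_\ell\langle D_{[1,\ell]}\rangle_0$. Let $h^\pm_X$ be the restriction of $\hat D_X$ to the states $|x\rangle$ with $m_x=\pm1$ and all other $m_j=0$. For $\beta=0$, define

$$h_\pm(k)=\sum_{r\in\mathbb Z}\ \sum_{X\ni0,r}\langle0|h_X^\pm|r\rangle\,e^{ikr},$$

where $X$ runs over intervals of $\mathbb Z$. On a proper arc, $\beta$ can be removed by a gauge transformation, so it only shifts $k$. We define

$$\mu_+=2\nu+\min h_+,\qquad\mu_-=2\nu-2-\min h_- ,$$

and show below that these are the limits in Theorem 1.

*Regularity.* By (10) and Cauchy's estimate, the coefficient of $t^p$ in $h_\pm$ is bounded by $Ct_1^{-p}$ for real $k$ and $\theta$. It is built from $p$ hops acting on a state with $|m_j|\le1$, so $|m_j|\le p+1$ throughout. It is therefore a trigonometric polynomial of degree at most $p$ in $k$ and at most $p(p+1)$ in $\theta$. By Bernstein's inequality, each derivative multiplies the bound by at most the degree. Hence, for $|t|\le t_1/2$, the function $h_\pm$ is analytic in $(t,k)$ and smooth in $\theta$, with bounds uniform in $\nu$.

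*Second order.* In the sectors $M=\pm1$, the lowest level of $K$ is simple at each momentum. The first two coefficients of $h_\pm$ thus follow from ordinary perturbation theory on large rings. We display $U$ for clarity. Three processes contribute.

1. A particle hops left with amplitude $-(\nu+1)J$. A hole hops right with amplitude $-\nu Je^{-i\theta}$.
2. Either defect moves two sites in the same direction through a virtual particle-hole pair of energy $U$. The amplitude is $-\nu(\nu+1)e^{-i\theta}J^2/U$.
3. Each of the two bonds next to the defect loses its vacuum energy $-2\nu(\nu+1)J^2/U$. It gains $-\nu(\nu+2)J^2/(2U)$ for a particle, and $-(\nu^2-1)J^2/(2U)$ for a hole.

Including the reverse hops, and up to $O(Ut^3)$,

$$\begin{aligned}
h_+&=-2(\nu+1)J\cos k+\frac{J^2}U\big[\nu(3\nu+2)-2\nu(\nu+1)\cos(2k-\theta)\big],\\
h_-&=-2\nu J\cos(k+\theta)+\frac{J^2}U\big[(\nu+1)(3\nu+1)-2\nu(\nu+1)\cos(2k+\theta)\big].
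\end{aligned}\tag{14}$$

For $\nu=1$ this agrees with Ref. [7], up to the convention for $k$.

*Band minima.* The function $h_\pm/t$ is a cosine of amplitude between 1 and 2, plus a smooth perturbation of size $O(t)$. For small $t$ it has a unique, non-degenerate minimum, at $k_+=O(t)$ or $k_-=-\theta+O(t)$ respectively. By the implicit function theorem, the minimum is analytic in $t$ and smooth in $\theta$. For $|q|\le\pi$, the function $\xi(q)=h_\pm(k_\pm+q)-h_\pm(k_\pm)$ satisfies

$$c_1tq^2\le\xi(q)\le Ctq^2,\qquad\xi(q)=J_\pm q^2+O(t|q|^3), \tag{15}$$

with an absolute $c_1>0$. Evaluating (14) at the minimum gives (2), and the remainder has second $\theta$-derivative $O(t^3)$.

Complex conjugation maps $(k,\theta)$ to $(-k,-\theta)$. The remainder is therefore even and $2\pi$-periodic, so its first derivative vanishes at $0$ and $\pi$. That derivative is thus $O(t^3|\sin\theta|)$, which proves (3).

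### Comparison with free fermions

We treat the upper edge. For the lower edge, replace $m_j$ by $-m_j$ and $h_+$ by $h_-$.

Let $\chi_j$ project onto $m_j=1$, and put $N_f=\sum_j\chi_j$. From now on, a *defect* is a site with $m_j\notin\{0,1\}$. The operator

$$G=K-M=\sum_jm_j(m_j-1)$$

assigns an energy of at least 2 to each defect. Checking site by site gives $|M-N_f|\le G$ and $K\le N_f+2G$.

Embed each site in the product of a qubit and a defect register:

$$|0\rangle\mapsto|0,\emptyset\rangle,\qquad|1\rangle\mapsto|1,\emptyset\rangle,\qquad|m\rangle\mapsto|0,m\rangle\ \text{ for defects}.$$

Then $G$ acts only on the registers. The ordinary Jordan-Wigner transformation turns the qubits into fermions $f_j$, with $f_j^\dagger f_j=\chi_j$. They are periodic or antiperiodic according to the parity of $N_f$. We write $\hat n_q$ for their mode occupations. Here $q\in(-\pi,\pi]$ is measured from the band minimum and lies on a grid of spacing $2\pi/L$. Inequalities involving the physical Hamiltonian refer to expectation values in embedded states.

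**Lemma 2.** *Let $V=\sum_x\sum_{r=1}^{L-1}e^{-r}\chi_x\chi_{x+r}$. For every $s\ge0$,*

$$V\le C\sum_q\big[q^2\,\mathbf 1_{|q|>s}+s^2(s+1/L)\big]\hat n_q. \tag{16}$$

*Proof.* Choose the gauge in which the band minimum is at zero momentum, and let $d=f_{x+r}-f_x$. Since $f_x^2=0$, we have $\langle\psi,\chi_x\chi_{x+r}\psi\rangle=\|f_xd\,\psi\|^2$.

As is customary for dilute gases, split $d=d_<+d_>$ into the modes with $|q|\le s$ and $|q|>s$. Anticommutation gives

$$\|f_xd\,\psi\|\le\|d_>\psi\|+\|d_<\|\,\|f_x\psi\|.$$

Furthermore,

$$\|d_<\|^2=\frac1L\sum_{|q|\le s}|e^{iqr}-1|^2\le r^2s^2(s+1/L),\qquad
\sum_xd_>^\dagger d_>\le r^2\sum_{|q|>s}q^2\hat n_q .$$

Squaring and summing over $x$ and $r$ proves the claim. ∎

**Lemma 3.** *Let $\mathcal H$ be the image of $H-\mu N-Lg_0$ under the unitary of Lemma 1. Put $\eta_L=Cte^{-L}$ and*

$$u_s(q)=Ct^2\big[q^2\,\mathbf 1_{|q|>s}+s^2(s+1/L)\big]. \tag{17}$$

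*For $|\lambda|\le1/8$ and every $s\ge0$,*

$$\tfrac12G+\sum_q(\xi-\lambda-u_s)\hat n_q-\eta_L\ \le\ \mathcal H\ \le\ \tfrac32G+\sum_q(\xi-\lambda+u_s)\hat n_q+\eta_L. \tag{18}$$

*Proof.* For a proper arc $X$, let $\Gamma_X=\sum_{x,y\in X}\langle x|h_X^+|y\rangle f_x^\dagger f_y$, with Jordan-Wigner strings running inside $X$. Its norm is at most $4|X|\,\|D_X\|_\Lambda$. Let $Z_X$ be $\hat D_X$ minus the compression of $\Gamma_X$ to the physical space.

Because $D_X$ is block diagonal, the Hermitian operator $Z_X$ annihilates both the vacuum and the one-particle states of $X$. Every other configuration of $X$ contains a defect or at least two particles. On such configurations,

$$\Lambda_X\le3(G_X+V_X),\qquad V_X=\sum_{x<y\in X}\chi_x\chi_y .$$

Consequently,

$$\pm Z_X\le C|X|\,\|D_X\|_\Lambda\,(G_X+V_X).$$

For $|X|\ge3$, equation (10) gives $\|D_X\|_\Lambda\le Ct^2e^{-2|X|}$.

For $|X|=2$ the norm is only $O(t)$. However, hopping has no diagonal elements, so $\langle1,1|Z_X|1,1\rangle=O(t^2)$. The block between $|1,1\rangle$ and the defect states contributes at most $Ct\|V_X^{1/2}\psi\|\,\|G_X^{1/2}\psi\|$ to an expectation value. The defect block is bounded by $CtG_X$. Hence $\pm Z_X\le(\tfrac1{16}+Ct)G_X+Ct^2V_X$.

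Summing over all proper arcs, we obtain

$$\pm\sum_XZ_X\le\big(\tfrac18+Ct\big)G+Ct^2V. \tag{19}$$

The sum of the $\Gamma_X$ equals $\sum_q(\xi(q)+\min h_+)\hat n_q$, apart from the missing intervals of length at least $L$. By (10) and $K\le L+2G$, these missing terms, the corresponding tail of $Le_0$ and the whole-ring term of $D$ are together bounded by $\eta_L(1+G)$. Up to this error, equation (9) becomes

$$\mathcal H=G-(\lambda+\min h_+)(M-N_f)+\sum_q(\xi-\lambda)\hat n_q+\sum_XZ_X .$$

The second term is bounded by $(\tfrac18+Ct)G$. Equations (16) and (19) now give (18) for small $t$. ∎

Two observations will be used repeatedly. First, for small $t$ and every $s\ge0$,

$$\xi(q)-u_s(q)\ge\tfrac12c_1tq^2\qquad\text{for }|q|>s. \tag{20}$$

Second, shifting the momentum grid changes each level of the free Hamiltonians in (18) by at most the total variation of $\xi\pm u_s$, which is $O(t)$. The dependence of the grid on $N$ and $N_f$ therefore does not affect energies per site.

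### Gap, density and free energy

*Proof of Theorem 1.* Set $s=\lambda=0$ in (18), at each edge. By (20), $\mathcal H\ge\frac12(K\mp M)-\eta_L$ at $\mu=\mu_\pm$. The unitary does not depend on $\mu$. Using the upper edge for $M\ge0$ and the lower edge for $M\le0$, we find for $\mu_-\le\mu\le\mu_+$

$$\mathcal H\ge\tfrac12(K-|M|)+\min(\mu_+-\mu,\ \mu-\mu_-)\,|M|-\eta_L .$$

The vacuum is an eigenvector of $\mathcal H$ with eigenvalue $O(\eta_L)$. All other configurations have $|M|\ge1$ or $K-|M|\ge2$, and $\mu_+-\mu_-<2$. This proves uniqueness and the lower bound on the gap.

The lowest one-particle and one-hole eigenvalues tend to $\mu_+-\mu$ and $\mu-\mu_-$, which gives the matching upper bound. Together with $\mathcal H\ge-\eta_L$ at $\mu=\mu_\pm$, they also identify $\mu_\pm$ with the limits in part (i). ∎

*Proof of Theorem 2(i).* Let $\lambda>0$ and choose $s^2=2\lambda/(c_1t)$. By (20), modes with $|q|>s$ do not lower the energy. On the remaining modes, $u_s\to Ct^2s^3$ as $L\to\infty$.

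For a lower bound, drop $G$ in (18) and fill all negative modes. For an upper bound, use the state without defects that fills the modes with $\xi<\lambda$. Both give

$$g-g_0=-\int_{-\pi}^{\pi}\max(\lambda-\xi,0)\,\frac{dq}{2\pi}+O(t^2s^4).$$

By (15), replacing $\xi$ with $J_\pm q^2$ costs $O(ts^4)=O(\lambda^2/t)$. Evaluating the integral gives the first formula in (4).

Since $g$ is concave in $\mu$, the quantity $\pm(\rho-\nu)$ lies between the left and right difference quotients of $g_0-g$ with respect to $\lambda$. A step of size $\lambda(\lambda/t)^{1/4}$ gives the second formula. At $\lambda=0$, both quotients tend to zero with the step, so $\rho=\nu$.

For $0<\lambda\le ct$ and large $L$, the ratio $N/L$ is therefore not an integer. We apply the twist argument of Refs. [19,20] to (9). Choose a ground state $\psi$ of definite particle number and momentum, and put

$$\psi_\pm=\exp\Big(\pm\frac{2\pi i}{L}\sum_jjn_j\Big)\psi .$$

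These states have their momentum shifted by $2\pi N/L$ in opposite directions, so both are orthogonal to $\psi$. The hopping energy is at most $2JN$ in modulus. Their average excitation energy is thus at most $2JN[1-\cos(2\pi/L)]\le4\pi^2JN/L^2$. ∎

*Proof of Theorem 2(ii).* By the min-max principle, the partition function of $\mathcal H$ is at most that of the left side of (18) on the enlarged space. It is at least that of the right side restricted to $G=0$. Up to the grid shifts, both factorize. The registers contribute $O(e^{-1/T})$ to the free energy per site.

Choose $s=T^{2/5}$. By (20), modes with $|q|>s$ have energy at least $ctT^{4/5}$ for small $T$, so their contribution vanishes faster than any power of $T$. For the other modes, $u_s=O(T^{6/5})=o(T)$. Substitute $q=y\sqrt{T/J_\pm}$. By (15) and dominated convergence, both bounds reduce to (5). ∎

*Proof of Theorem 2(iii).* Work in the sector $M=N_d$. Let $\lambda$ be the $N_d$-th lowest value of $\xi$ on the grid belonging to $N_f=N_d$. Take $s=CN_d/L$, with $C$ so large that $c_1ts^2/2\ge\lambda$.

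States with $N_f\ne N_d$ have $G/2\ge1$, which outweighs the $O(t)$ effect of changing the grid. The two sides of (18) therefore show that the lowest energy is the sum of the $N_d$ lowest values of $\xi-\lambda$, up to $O(t^2s^3N_d+\eta_L)$. Replacing $\xi$ with $J_\pm q^2$ costs $O(ts^3N_d)$.

The minimizing momenta are then $N_d$ consecutive grid points. Their mean is $\varphi/L$ with $|\varphi|\le\pi$, and a change of flux shifts $\varphi$ by the same amount, up to sign and modulo $2\pi$. The sum of their squares is $N_d[\varphi^2+\pi^2(N_d^2-1)/3]/L^2$, which gives (6). ∎

### Step potential

*Proof of Theorem 4.* Removing the bonds between the two halves changes the energy by $O(\sqrt L)$. The limiting energy per site is therefore

$$\tfrac12\min_\delta\big[e(\nu+\delta)+e(\nu-\delta)+\Delta(\nu-\delta)\big].$$

By concavity in $\Delta$, every limit point of the imbalance is a minimizer. At a minimizer there are subgradients $\mu_1\in\partial e(\nu+\delta)$ and $\mu_2\in\partial e(\nu-\delta)$ with $\mu_1-\mu_2=\Delta$. Convexity and $\Delta>0$ exclude $\delta<0$.

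By Theorems 1 and 2, $\partial e(\nu)=[\mu_-,\mu_+]$, and no other density has a subgradient in this interval. Thus $\delta=0$ requires $\Delta\le\epsilon(\theta)$. On the other hand, $\delta>0$ requires that $\lambda_+=\mu_1-\mu_+$ and $\lambda_-=\mu_--\mu_2$ both be positive, and hence that $\Delta>\epsilon(\theta)$.

In the latter case, $\lambda_++\lambda_-=\Delta-\epsilon(\theta)\le Ct^2$. Equation (4) then gives $\lambda_\pm=\pi^2J_\pm\delta^2[1+O(t^{1/4})]$. Adding these two relations yields (8). ∎
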